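\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{oss}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\ov}{\overline}
\newcommand{\ph}{\varphi}
\newcommand{\bs}{\setminus}

\title{Onofri-type inequalities for singular Liouville equations without blow-up analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mancini's formula for the infimum of the singular Moser-Trudinger functional on a compact surface, which holds whenever the infimum is not attained. The Euler-Lagrange equation is never used: the lower and the upper bound both come from one identity, which transfers the functional to the unit disk. We also recover the sharp Onofri-type inequalities on the sphere with one singularity or two antipodal ones.
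\end{abstract}

\section{Introduction}
On a smooth, closed, connected Riemannian surface $(\Sigma,g)$, the inequality of Moser and Trudinger (\cite{mos}, \cite{fontana}) reads
\begin{equation}\label{MT}
\log\left(\frac1{|\Sigma|}\int_\Sigma e^{u-\ov u}dv_g\right)\le\frac1{16\pi}\int_\Sigma|\nabla u|^2dv_g+C\qquad\forall\;u\in H^1(\Sigma),
\end{equation}
where $\ov u$ is the mean value of $u$. Onofri \cite{onofri} showed that on the round sphere the best constant is $C=0$. We are concerned with the corresponding constant for the singular Liouville equation
\begin{equation}\label{eq}
-\Delta_g u=\rho\left(\frac{he^u}{\int_\Sigma he^udv_g}-\frac1{|\Sigma|}\right),\qquad h=K\prod_{i=1}^m e^{-4\pi\alpha_iG_{p_i}},
\end{equation}
which governs conformal metrics with conical singularities \cite{troyanov} and self-dual vortices \cite{bar-tar}. Here $K$ is smooth and positive, $p_1,\ldots,p_m$ are distinct points, and $\alpha_i\in(-1,+\infty)\bs\{0\}$. The Green's function $G_p$ is the solution with zero mean of $-\Delta_gG_p=\delta_p-\frac1{|\Sigma|}$. It satisfies
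\begin{equation}\label{green}
G_p(x)=-\frac1{2\pi}\log d(x,p)+A(p)+o(1)\qquad\mbox{as }x\to p,
\end{equation}
with $A$ continuous on $\Sigma$. Set
$$
\alpha:=\min\{0,\alpha_1,\ldots,\alpha_m\},\qquad\ov\rho:=8\pi(1+\alpha).
$$
Troyanov \cite{troyanov} extended \eqref{MT} to the weight $h$ by proving that
$$
J(u):=\frac12\int_\Sigma|\nabla u|^2dv_g+\ov\rho\,\ov u-\ov\rho\log\left(\frac1{|\Sigma|}\int_\Sigma he^udv_g\right)
$$
is bounded from below on $H^1(\Sigma)$. A minimum point of $J$ solves \eqref{eq} with $\rho=\ov\rho$. When there is none, the infimum is given by the following result. It is the main theorem of Mancini \cite{man}, and for $m=0$ it goes back to Ding, Jost, Li and Wang \cite{djlw} (see also \cite{NT}).

\begin{teo}\label{main}
Suppose that $J$ does not attain its infimum on $H^1(\Sigma)$. If $\alpha<0$, then
\begin{multline*}
\inf_{H^1(\Sigma)}J=-8\pi(1+\alpha)\Bigg(1+\log\frac\pi{|\Sigma|}\\
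+\max_{i\,:\,\alpha_i=\alpha}\Bigg\{4\pi A(p_i)+\log\Bigg(\frac{K(p_i)}{1+\alpha}\prod_{j\ne i}e^{-4\pi\alpha_jG_{p_j}(p_i)}\Bigg)\Bigg\}\Bigg).
\end{multline*}
If all the $\alpha_i$ are positive, or $m=0$, then
$$
\inf_{H^1(\Sigma)}J=-8\pi\left(1+\log\frac\pi{|\Sigma|}+\max_{p\in\Sigma\bs\{p_1,\ldots,p_m\}}\big\{4\pi A(p)+\log h(p)\big\}\right).
$$
\end{teo}

The proof in \cite{man} follows the scheme of \cite{djlw} and studies solutions of \eqref{eq} as $\rho\nearrow\ov\rho$. It relies on Troyanov's inequality, on quantization theorems (\cite{bar-tar}, \cite{bar-mont}, \cite{li-sha}) and on the classification of entire solutions \cite{praj-tar}. These are followed by an energy estimate in the neck region and by a separate computation with test functions. Zhu shortened the energy estimate in the regular case \cite{zhu1} and extended the formula to sign-changing $K$ \cite{zhu2}, again by blow-up analysis. For smooth weights, Okikiolu \cite{oki} treated the dual problem by means of the sharp logarithmic Hardy-Littlewood-Sobolev inequality and a subcritical approximation.

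Our proof needs none of these tools. Subtracting a truncated Green's function from $u$ replaces, with no error term, the mean over $\Sigma$ in $J$ by the mean over a small circle (lemma \ref{shift}). Both bounds then follow from an inequality on the disk, which we prove in a few lines. The two cases of the theorem are handled together, and Troyanov's inequality is obtained along the way. Besides \eqref{green} and basic facts on Sobolev spaces, we only take for granted isothermal coordinates and the two classical rearrangement inequalities recalled in section \ref{prel}.

Several ingredients are borrowed. The disk inequality (lemma \ref{disk}) is due to Carleson and Chang \cite{CC} for $\alpha=0$. Its weighted form appears in the work of Iula and Mancini \cite{IM}, who used the disk inequality to simplify the concentration estimate for $\int e^{4\pi u^2}$; see \cite{BCFM} for higher dimensions. The proof we give of it is an entropy argument in the spirit of \cite{CL}. Harmonic replacement is a familiar way of localizing \eqref{MT} (see e.g.\ \cite{MR}), limits of normalized energy densities come from \cite{lions} and \cite{CH}, and test functions made of a Green's function and a bubble come from \cite{djlw}. What we add is the way these are combined in lemmas \ref{shift} and \ref{local}, which gives the exact constant for arbitrary sequences of functions.

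In the last section we apply the same estimates to the round sphere.

\begin{teo}\label{sphere}
On $(S^2,g_0)$ let $h=e^{-4\pi\alpha_1G_{p_1}-4\pi\alpha_2G_{p_2}}$, where $p_2=-p_1$, $-1<\alpha_1\le0$ and $\alpha_2\ge\alpha_1$ (zero values are allowed). Then $\forall\;u\in H^1(S^2)$
$$
\log\left(\frac1{4\pi}\int_{S^2}he^{u-\ov u}dv_{g_0}\right)\le\frac1{16\pi(1+\alpha_1)}\int_{S^2}|\nabla u|^2dv_{g_0}+\alpha_2-\log(1+\alpha_1).
$$
The additive constant is optimal, and the inequality is strict if $\alpha_1<\alpha_2$.
\end{teo}

This contains Onofri's inequality and the inequalities of \cite[Theorems 1.2--1.4]{man}. We do not reprove the description, given there, of the equality cases for $\alpha_1=\alpha_2$.

\section{Preliminaries and reduction to the disk}\label{prel}
We write $a:=1+\alpha\in(0,1]$ and
$$
E(u):=\frac1{16\pi a}\int_\Sigma|\nabla u|^2dv_g+\ov u,\qquad\Phi(u):=e^{-E(u)}\int_\Sigma he^udv_g,
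$$
so that $J=-\ov\rho\log(\Phi/|\Sigma|)$. For $p\in\Sigma$ let
$$
\lambda(p):=e^{4\pi aA(p)}\lim_{x\to p}\frac{h(x)}{d(x,p)^{2\alpha}}.
$$
If $\alpha=0$, then $\lambda=he^{4\pi A}$ is continuous and vanishes exactly at the $p_i$. If $\alpha<0$, then by \eqref{green} $\lambda$ vanishes except at the points $p_i$ with $\alpha_i=\alpha$, where
$$
\lambda(p_i)=K(p_i)\,e^{4\pi A(p_i)}\prod_{j\ne i}e^{-4\pi\alpha_jG_{p_j}(p_i)}.
$$
In either case $\lambda$ has a maximum, and theorem \ref{main} says that, if $\Phi$ has no maximum point, then
\begin{equation}\label{goal}
\sup_{H^1(\Sigma)}\Phi=\Lambda:=\frac{\pi e}a\max_\Sigma\lambda.
\end{equation}

Let $D\subset\R^2=\mathbb C$ be the unit disk, and let $f^*$ be the symmetric decreasing rearrangement of a function $f\ge0$ on $D$. We recall (see \cite{kes}) the Hardy-Littlewood inequality $\int_Df_1f_2\le\int_Df_1^*f_2^*$, and the P\'olya-Szeg\H{o} inequality: if $0\le f\in H^1_0(D)$, then $f^*\in H^1_0(D)$ and $\|\nabla f^*\|_2\le\|\nabla f\|_2$.

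\begin{lemma}\label{disk}
Every $v\in H^1_0(D)$ satisfies
$$
\int_D|y|^{2\alpha}e^vdy\le\frac{\pi e}a\exp\left(\frac1{16\pi a}\int_D|\nabla v|^2dy\right),
$$
and the constant $\frac{\pi e}a$ is optimal.
\end{lemma}
\begin{proof}
Since $\alpha\le0$, we may replace $v$ by $|v|^*$. By truncation and monotone convergence we may also suppose $v$ bounded. Write $v(y)=f(t)$ with $|y|^{2a}=e^{-t}$. Then $f(0)=0$ and
$$
\frac a\pi\int_D|y|^{2\alpha}e^vdy=\int_0^\infty e^{f-t}dt=:I,\qquad\frac1{16\pi a}\int_D|\nabla v|^2dy=\frac14\int_0^\infty f'^2dt.
$$
Consider the probability density $\mu:=e^{f-t}/I$ and its tail $M(t):=\int_t^\infty\mu$, which decreases from $1$ to $0$ and is $O(e^{-t})$. The inequality $\log s\le s-1$ with $s=M(1-M)/\mu$ gives, for $t>0$,
$$
\log I=f-t-\log\mu\le f-t+\frac{M(1-M)}\mu-1-\log\big(M(1-M)\big).
$$
We multiply by $\mu=-M'$ and integrate. Since $\int_0^\infty(f-t)\mu\,dt=\int_0^\infty(f'-1)M\,dt$ and $\int_0^1\log(s(1-s))\,ds=-2$, we find
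$$
\log I\le1+\int_0^\infty(f'M-M^2)\,dt\le1+\frac14\int_0^\infty f'^2dt,
$$
which is the claim. For $f(t)=2\log\frac{1+T}{1+Te^{-t}}$ one has $I=1+T$ and $\frac14\int_0^\infty f'^2dt=\log(1+T)-\frac T{1+T}$. Letting $T\to+\infty$ proves optimality.
\end{proof}

The boundary condition can be dropped at the price of a weight that equals $1$ at the origin. We denote by $\langle v\rangle$ the mean of the trace of $v$ on $\partial D$.

\begin{lemma}\label{free}
Every $v\in H^1(D)$ satisfies
$$
\int_D(1-|y|^2)^{4a}|y|^{2\alpha}e^vdy\le\frac{\pi e}a\exp\left(\frac1{16\pi a}\int_D|\nabla v|^2dy+\langle v\rangle\right).
$$
\end{lemma}
\begin{proof}
Split $v=v_0+w$ with $v_0\in H^1_0(D)$ and $w=\langle v\rangle+\operatorname{Re}\sum_{k\ge1}c_ky^k$ harmonic. Then $\|\nabla v\|_2^2=\|\nabla v_0\|_2^2+\|\nabla w\|_2^2$ and $\|\nabla w\|_2^2=\pi\sum k|c_k|^2$. Summing the inequalities $|c_k||y|^k\le\frac{k|c_k|^2}{16a}+\frac{4a|y|^{2k}}k$ we get
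$$
w(y)\le\langle v\rangle+\frac1{16\pi a}\|\nabla w\|_2^2-4a\log(1-|y|^2).
$$
It remains to apply lemma \ref{disk} to $v_0$.
\end{proof}

Around each $p\in\Sigma$ we fix isothermal coordinates $x$, with $x(p)=0$ and $g=e^\sigma|dx|^2$, $\sigma(0)=0$. For small $r$ we identify $D_r(p):=\{|x|<r\}$ with $D$ by means of $y=x/r$. This preserves Dirichlet integrals, and $\langle v\rangle$ becomes the mean of $v$ on the circle $|x|=r$.

\begin{lemma}\label{shift}
For $p\in\Sigma$ and small $r>0$ there is a function $\ph_{p,r}\in H^1(\Sigma)$ such that
\begin{equation}\label{identity}
E(\ph_{p,r}+v)=\frac1{16\pi a}\int_\Sigma|\nabla v|^2dv_g+\langle v\rangle\qquad\forall\;v\in H^1(\Sigma)
\end{equation}
and, uniformly in $D_r(p)$ as $r\to0$,
\begin{equation}\label{density}
he^{\ph_{p,r}}dv_g=\big(\lambda(p)+o(1)\big)|y|^{2\alpha}dy.
\end{equation}
\end{lemma}
\begin{proof}
Let $\ell:=\frac1{2\pi}\log\frac r{|x|}$ in $D_r(p)$ and $\ell:=0$ elsewhere, and put $\Gamma:=G_p-\ell$. The function $G_p+\frac1{2\pi}\log|x|$ has a smooth Laplacian near $p$, so it is smooth there, and by \eqref{green} its value at $p$ is $A(p)$. Hence $\Gamma$ is Lipschitz and, as $r\to0$,
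\begin{equation}\label{gamma}
\Gamma=A(p)-\frac1{2\pi}\log r+o(1)\quad\mbox{uniformly on }\{|x|\le r\},\qquad\ov\Gamma=-\ov\ell=o(1).
\end{equation}
For smooth $v$, Green's formula in the disk gives $-\int_\Sigma\ell\,\Delta_gv\,dv_g=v(p)-\langle v\rangle$, while $-\int_\Sigma G_p\,\Delta_gv\,dv_g=v(p)-\ov v$. Subtracting, and using density, we obtain
\begin{equation}\label{weak}
\int_\Sigma\nabla\Gamma\cdot\nabla v\,dv_g=\langle v\rangle-\ov v\qquad\forall\;v\in H^1(\Sigma).
\end{equation}
Define $\ph_{p,r}:=8\pi a\Gamma-E(8\pi a\Gamma)$, so that $E(\ph_{p,r})=0$. Expanding the square in $E(\ph_{p,r}+v)$ and using \eqref{weak} gives \eqref{identity}.

Taking $v=\Gamma$ in \eqref{weak} we also find $E(8\pi a\Gamma)=4\pi a(\langle\Gamma\rangle+\ov\Gamma)$. Thus, by \eqref{gamma},
$$
e^{\ph_{p,r}}=r^{-2a}e^{4\pi aA(p)+o(1)}\qquad\mbox{in }D_r(p).
$$
Now \eqref{density} follows from the definition of $\lambda$, because $|x|^{2\alpha}dx=r^{2a}|y|^{2\alpha}dy$.
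\end{proof}

\section{A lower bound}
Bounding $J$ from below amounts to bounding $\Phi$ from above. We first estimate the contribution to $\Phi$ of a neighbourhood of one point. The estimate improves when $u$ has energy away from that point.

\begin{lemma}\label{local}
Let $p\in\Sigma$ and $L>\Lambda$. For every sufficiently small $r$ there is an open set $U$, with $p\in U\subset D_r(p)$, such that $\forall\;u\in H^1(\Sigma)$
\begin{equation}\label{loc}
e^{-E(u)}\int_Uhe^udv_g\le L\exp\left(-\frac1{16\pi a}\int_{\Sigma\bs D_r(p)}|\nabla(u-\ph_{p,r})|^2dv_g\right).
\end{equation}
\end{lemma}
\begin{proof}
Choose $c$ with $\lambda(p)<c<\frac{aL}{\pi e}$. By \eqref{density}, for small $r$ we have $he^{\ph_{p,r}}dv_g\le c|y|^{2\alpha}dy$ in $D_r(p)$. Let $U\subset D_r(p)$ be the set where $c<\frac{aL}{\pi e}(1-|y|^2)^{4a}$. Lemma \ref{free}, applied to $v=u-\ph_{p,r}$, gives
$$
\int_Uhe^udv_g\le L\exp\left(\frac1{16\pi a}\int_{D_r(p)}|\nabla v|^2dv_g+\langle v\rangle\right).
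$$
Dividing by $e^{E(u)}$ and using \eqref{identity} we get \eqref{loc}.
\end{proof}

\begin{oss}\label{troy}
Finitely many such sets $U$ cover $\Sigma$, so $\Phi$ is bounded on $H^1(\Sigma)$. This is Troyanov's inequality.
\end{oss}

\begin{prop}\label{infinity}
If $u_n\in H^1(\Sigma)$ and $\|\nabla u_n\|_2\to+\infty$, then $\limsup_{n\to\infty}\Phi(u_n)\le\Lambda$.
\end{prop}
\begin{proof}
Passing to a subsequence, we may assume that $\Phi(u_n)$ tends to its upper limit and that $|\nabla u_n|^2dv_g/\|\nabla u_n\|_2^2$ converges weakly to a probability measure. Let $q$ be a point in the support of this measure. Then $\int_V|\nabla u_n|^2dv_g\to+\infty$ for every neighbourhood $V$ of $q$.

Fix $L>\Lambda$. For each $p\in\Sigma$ let $U_p$ be given by lemma \ref{local}, where for $p\ne q$ we take $r$ so small that $q$ is not in the closure of $D_r(p)$. For $u=u_n$, the right-hand side of \eqref{loc} tends to $0$ if $p\ne q$, and it is at most $L$ if $p=q$. Summing over a finite subcover of $\{U_p\}_{p\in\Sigma}$ we obtain $\Phi(u_n)\le L+o(1)$. Since $L>\Lambda$ is arbitrary, the proof is complete.
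\end{proof}

\begin{prop}\label{lower}
If $\Phi$ has no maximum point, then $\sup_{H^1(\Sigma)}\Phi\le\Lambda$.
\end{prop}
\begin{proof}
Let $u_n$ be a maximizing sequence. As $\Phi$ is unchanged by adding constants, we may take $\ov u_n=0$. By proposition \ref{infinity} it is enough to show that $\|\nabla u_n\|_2\to+\infty$. If not, a subsequence converges weakly in $H^1(\Sigma)$ and almost everywhere to some $u$. By remark \ref{troy} applied to $2u_n$, the functions $e^{u_n}$ are bounded in $L^2$ of the finite measure $h\,dv_g$. Vitali's theorem then gives $\int_\Sigma he^{u_n}dv_g\to\int_\Sigma he^udv_g$. Since $E(u)\le\liminf E(u_n)$, $u$ is a maximum point of $\Phi$, a contradiction.
\end{proof}

\section{An estimate from above}
The opposite bound also follows from lemma \ref{shift}, and it holds whether or not $J$ has a minimum point.

\begin{prop}\label{upper}
$\sup_{H^1(\Sigma)}\Phi\ge\Lambda$.
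\end{prop}
\begin{proof}
Let $p$ be a maximum point of $\lambda$. Take $v\in H^1_0(D)$, regard it as a function on $D_r(p)$, and extend it by zero to $\Sigma$. Then $\langle v\rangle=0$, and \eqref{identity} and \eqref{density} give
$$
\Phi(\ph_{p,r}+v)\ge\big(\lambda(p)+o(1)\big)\exp\left(-\frac1{16\pi a}\int_D|\nabla v|^2dy\right)\int_D|y|^{2\alpha}e^vdy.
$$
Let $r\to0$ and then take the supremum over $v$. By the optimality in lemma \ref{disk}, the right-hand side becomes $\frac{\pi e}a\lambda(p)=\Lambda$.
\end{proof}

Propositions \ref{lower} and \ref{upper} prove \eqref{goal}, and hence theorem \ref{main}.

\section{Onofri-type inequalities on $S^2$}
On the sphere, conformal dilations move any function to infinity in $H^1$ without decreasing $\Phi$, so that proposition \ref{infinity} applies directly. The invariance of $E$ used below is classical (see \cite{onofri}, and \cite{man} for the singular case).

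\begin{proof}[Proof of theorem \ref{sphere}]
Here $a=1+\alpha_1$ and $e^{-4\pi G_p(x)}=\frac e2(1-x\cdot p)$, whence $e^{4\pi A}\equiv\frac4e$. It follows that $\max\lambda=\lambda(p_1)=4e^{\alpha_2-1}$ and $\Lambda=4\pi e^{\alpha_2}/a$. So the inequality to be proved is $\Phi\le\Lambda$, and its optimality is proposition \ref{upper}.

Use a stereographic coordinate $z$ with $z(p_1)=0$ and $z(p_2)=\infty$. For $t>0$ set
$$
\tau_t(z):=tz,\qquad\psi_t:=\log|\det d\tau_t|=2\log\frac{t(1+|z|^2)}{1+t^2|z|^2},\qquad u_t:=u\circ\tau_t+a\psi_t.
$$
Since $-\Delta_{g_0}\psi_t=2(e^{\psi_t}-1)$, expanding the square gives $E(u_t)=E(u)+E(a\psi_t)$. From $(u_t)_{1/t}=u$ we get $E(a\psi_t)=-E(a\psi_{1/t})$. On the other hand, the isometry $z\mapsto z/|z|^2$ exchanges $\psi_t$ and $\psi_{1/t}$. Therefore $E(a\psi_t)=0$ and $E(u_t)=E(u)$. A change of variables gives
$$
\int_{S^2}he^{u_t}dv_{g_0}=4e^{\alpha_1+\alpha_2}\int_{\R^2}\left(1+\frac{|z|^2}{t^2}\right)^{\alpha_1-\alpha_2}\frac{|z|^{2\alpha_1}e^{u(z)}}{(1+|z|^2)^{2a}}\,dz.
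$$
Hence $\Phi(u_t)$ is nondecreasing in $t$, and strictly increasing if $\alpha_1<\alpha_2$.

Finally, $\psi_t\le2\log(1+|z|^{-2})-2\log t$, so that $\|\nabla\psi_t\|_2^2=-16\pi\ov{\psi_t}\to+\infty$ as $t\to+\infty$. Thus $\|\nabla u_t\|_2\ge a\|\nabla\psi_t\|_2-\|\nabla u\|_2\to+\infty$, and proposition \ref{infinity} yields
$$
\Phi(u)\le\lim_{t\to+\infty}\Phi(u_t)\le\Lambda,
$$
where the first inequality is strict if $\alpha_1<\alpha_2$.
\end{proof}

\end{document}
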